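\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\W}{W_0^{1,p}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\E}{E_{\alpha,\beta}}
\newcommand{\Ep}{\widetilde{E}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the multiplicity of positive solutions\\
for $(p,q)$-Laplace equations with two parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bobkov and Tanaka proved that the Dirichlet problem for
$-\Delta_p u-\Delta_q u=\alpha|u|^{p-2}u+\beta|u|^{q-2}u$, $1<q<p$, has two positive solutions beyond the threshold of the Nehari manifold method and, if $p>2q$, three positive solutions for suitable $\beta$ and for $\alpha$ slightly below the first eigenvalue of the $p$-Laplacian.
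We give a short and self-contained proof of their theorems in the full ranges of parameters.
It rests on two estimates.
The first replaces the fibering method and the improved Poincar\'e inequality.
The second replaces the strong comparison principle and the theorem on $\W$ versus $C^1$ local minimizers.
The boundary of the domain need not be connected.
\end{abstract}

\section{Introduction and main results}

This note concerns positive solutions of the problem
\begin{equation}\label{eq:D}
\tag{$D_{\alpha,\beta}$}
\left\{
\begin{aligned}
-\Delta_p u-\Delta_q u&=\alpha|u|^{p-2}u+\beta|u|^{q-2}u &&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Here $1<q<p$, $\alpha,\beta\in\mathbb{R}$, and $\Omega\subset\mathbb{R}^N$ is a bounded domain, of class $C^2$ if $N\ge2$.
In \cite{BT22}, Bobkov and Tanaka found regions of the $(\alpha,\beta)$-plane in which \eqref{eq:D} has two, and even three, positive solutions.
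Our purpose is to reach the three main theorems of that work by a more elementary route.

\subsection{Notations and standard facts}

We write $\W=W_0^{1,p}(\Omega)$, $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $u_\pm=\max\{\pm u,0\}$.
The letters $c,C$ stand for positive constants which may change from line to line.
Solutions of \eqref{eq:D} are the critical points in $\W$ of
$$
\E=\frac1pH_\alpha+\frac1qG_\beta,
\qquad
H_\alpha(u)=\|\nabla u\|_p^p-\alpha\|u\|_p^p,
\qquad
G_\beta(u)=\|\nabla u\|_q^q-\beta\|u\|_q^q.
$$
These functionals are of class $C^1$, sequentially weakly lower semicontinuous, and invariant under $u\mapsto|u|$.
A solution $u$ satisfies $H_\alpha(u)+G_\beta(u)=0$, and so
\begin{equation}\label{eq:nehari}
\E(u)=\Big(\frac1q-\frac1p\Big)G_\beta(u).
\end{equation}
For $u\ne0$, we put $P(u)=\|\nabla u\|_p^p/\|u\|_p^p$ and $Q(u)=\|\nabla u\|_q^q/\|u\|_q^q$.
Let $\lambda_1(r)$ be the first Dirichlet eigenvalue of the $r$-Laplacian, and $\varphi_r$ its positive eigenfunction with $\|\nabla\varphi_r\|_r=1$.

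Besides the usual properties of Sobolev spaces, the proofs use only the following facts.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1}
The eigenvalue $\lambda_1(r)$ is simple, and every nonnegative eigenfunction of the $r$-Laplacian is a multiple of $\varphi_r$.
Moreover, $\varphi_r\in C^1(\overline\Omega)$ and $\nabla\varphi_r\neq0$ on $\partial\Omega$. See \cite{L88,Lind,PS07}.

\item\label{F2}
Let $\eps\in[0,1]$, and let $u\in\W$ solve $-\Delta_pu-\eps\Delta_qu=g$, where $|g|\le C_0(1+|u|^{p-1})$ and $\|\nabla u\|_p\le C_0$.
Then $\|u\|_{C^{1,\nu}(\overline\Omega)}\le C$, with $\nu\in(0,1)$ and $C$ depending only on $p,q,\Omega,C_0$.
(This is Moser's iteration followed by the estimates of \cite{L88,L91}; the dependence of the constants is made explicit in \cite[Corollary~1.4]{An}.)
If $u,g\ge0$ and $u\not\equiv0$, then $u>0$ in $\Omega$, see \cite{PS07}.

\item\label{F3}
(The $(S_+)$-property.) Let $\eps\in\{0,1\}$. If $\{u_n\}$ is bounded in $\W$ and $-\Delta_pu_n-\eps\Delta_qu_n$ converges in the dual space, then a subsequence of $\{u_n\}$ converges in $\W$.

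\item\label{F4}
(The mountain pass theorem \cite[Theorem~1]{PS85}.) Let $I\in C^1(\W,\mathbb{R})$ satisfy the Palais--Smale condition, let $u_1$ be a local minimizer of $I$, and let $I(v)<I(u_1)$.
Then $I$ has a critical point other than $u_1$ at the level $\inf_\gamma\max_\gamma I\ge I(u_1)$, where $\gamma$ runs over the paths from $u_1$ to $v$.
\end{enumerate}

\subsection{Overview of known results}

The relevant thresholds come from \cite{BT15,BT18}. They are $\alpha_*=P(\varphi_q)$, $\beta_*=Q(\varphi_p)$, and, for $\alpha\ge\lambda_1(p)$,
\begin{align*}
\beta_*(\alpha)&=\inf\{Q(u):\ u\in\W\setminus\{0\},\ P(u)\le\alpha\},\\
\beta_{ps}(\alpha)&=\sup\{\beta:\ \eqref{eq:D}\text{ has a positive solution}\}.
\end{align*}
By \ref{F1}, $\beta_*(\lambda_1(p))=\beta_*$.
It is known that $\alpha_*>\lambda_1(p)$ and $\beta_{ps}(\alpha)<+\infty$, see \cite{BT15,BT18,BT20}.
For $\beta>\beta_*(\alpha)$, the energy is unbounded from below on the Nehari manifold, so solutions cannot be found by minimizing over it.

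This range was treated in \cite{BT22} in two steps.
First, the least energy solutions found in \cite{BT18} at $\beta=\beta_*(\alpha)$ are continued to slightly larger $\beta$, by a constrained minimization of the fibered functional modelled on the work of Il'yasov and Silva \cite{IS}.
At $\alpha=\lambda_1(p)$, this requires the improved Poincar\'e inequality of Fleckinger-Pell\'e and Tak\'a\v{c} \cite{FT}.
Second, local minimizers in the whole range are obtained from the super- and subsolution method, a strong comparison argument, and a theorem on $\W$ versus $C^1$ local minimizers. The mountain pass theorem is then applied to them.

Later, Ramos Quoirin and Silva \cite{RS} gave an abstract version of the continuation argument, for parameters near the threshold.
Bobkov and Kolonitskii \cite{BK} showed, using \cite{BL,DS}, that the inequality of \cite{FT} does not require $\partial\Omega$ to be connected, an assumption made in \cite{BT22} on its account.
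The closest recent work is that of Bobkov \cite{B26}.
It contains an abstract three critical points theorem for small perturbations of a resonant functional, which for \eqref{eq:D} means $\beta$ close to $\beta_*$.
One of its hypotheses is a bound of the same nature as the case $\kappa=2$ of Proposition~\ref{prop:gap} below.

\subsection{Statements of main results}

The following statements are the three main theorems of \cite{BT22}, without the assumption that $\partial\Omega$ be connected.

\begin{theorem}\label{thm:1}
Let $\lambda_1(p)\le\alpha<\alpha_*$. If $\alpha=\lambda_1(p)$, suppose that $p>2q$.
There is $\tilde\beta(\alpha)>\beta_*(\alpha)$ such that, for each $\beta\in(\beta_*(\alpha),\tilde\beta(\alpha)]$, the functional $\E$ has a local minimizer in $\W$ which is a positive solution of \eqref{eq:D} with negative energy.
In particular, $\beta_*(\alpha)<\beta_{ps}(\alpha)$.
\end{theorem}

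\begin{theorem}\label{thm:2}
If $\lambda_1(p)\le\alpha<\alpha_*$ and $\beta_*(\alpha)<\beta<\beta_{ps}(\alpha)$, then \eqref{eq:D} has two distinct positive solutions with negative energy.
\end{theorem}

\begin{theorem}\label{thm:3}
Let $p>2q$ and $\beta_*<\beta\le\beta_{ps}(\lambda_1(p))$.
There is $\alpha_*(\beta)\in(0,\lambda_1(p))$ such that, whenever $\alpha_*(\beta)<\alpha<\lambda_1(p)$, the problem \eqref{eq:D} has three distinct positive solutions with negative energy.
\end{theorem}

Each of the two steps of \cite{BT22} is replaced here by one estimate.
Proposition~\ref{prop:gap} bounds $H_\alpha(u)$ from below by a power of $\beta_*(\alpha)-Q(u)$, and Theorem~\ref{thm:1} then follows from a single minimization.
Lemma~\ref{lem:barrier} says that a positive solution for larger parameters minimizes $\E$ among nearby functions lying above it.
A minimizer of $\E$ below such a solution is therefore at once a local minimizer in $\W$.

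The first estimate is proved in Section~\ref{sec:aux1} and applied in Section~\ref{sec:thm1}.
Section~\ref{sec:aux2} contains the second estimate and the mountain pass argument, from which Theorems~\ref{thm:2} and~\ref{thm:3} are deduced in Section~\ref{sec:mult}.
Two known lemmas are used along the way, and we prove them in Appendix~\ref{sec:app}.

\section{Auxiliary results I. A lower bound for \texorpdfstring{$H_\alpha$}{H}}\label{sec:aux1}

We need two properties of $\varphi_p$.
The first is a weak form of a result of Damascelli and Sciunzi \cite{DS}, and the second is a Poincar\'e inequality of Boas--Straube type \cite{BS}.

\begin{lemma}\label{lem:phi}
Let $p>2$. Then:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{phi:1} $|\nabla\varphi_p|^{2-p}\in L^1(\Omega)$;
\item\label{phi:2} $\intO|z-\bar z|\,dx\le C\intO\varphi_p|\nabla z|\,dx$ for all Lipschitz functions $z$, where $\bar z$ is the mean of $z$ over $\Omega$.
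\end{enumerate}
\end{lemma}

In the resonant case of the next proposition, we keep the remainder in Picone's identity \cite{AH} and apply a weighted Poincar\'e inequality to a function of $u/\varphi_p$.
On convex domains, a similar combination is used in \cite{CH,YZ} to study the stability of the Poincar\'e inequality.

\begin{proposition}\label{prop:gap}
Let $\alpha$ be as in Theorem~\ref{thm:1}. Set $\kappa=1$ if $\alpha>\lambda_1(p)$, and $\kappa=2$ if $\alpha=\lambda_1(p)$.
Then there is $c>0$ such that
\begin{equation}\label{eq:gap}
H_\alpha(u)\ge c\,\big(\beta_*(\alpha)-Q(u)\big)^\kappa\,\|u\|_q^p
\quad\text{for all } u\in\W\setminus\{0\}\text{ with }Q(u)<\beta_*(\alpha).
\end{equation}
\end{proposition}

\begin{proof}
It is enough to consider $u\ge0$.

\smallskip
\emph{The case $\alpha>\lambda_1(p)$.}
Write $b=\beta_*(\alpha)$, and note that $Q(u)<b$ implies $P(u)>\alpha$.
By H\"older's inequality, it suffices to prove $P(u)-\alpha\ge c\,(b-Q(u))$.
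If this fails, there are $u_n\ge0$ with $\|u_n\|_p=1$ and
$$
0<\delta_n:=P(u_n)-\alpha\le\frac{b-Q(u_n)}{n}.
$$
Along a subsequence, $u_n\rightharpoonup u\ge0$, where $\|u\|_p=1$, $P(u)\le\alpha$, and $Q(u)\le b$. Hence $Q(u)=b$.
If $P(u)<\alpha$, then $u$ is a local minimizer of $Q$, so it is a multiple of $\varphi_q$ by \ref{F1}. This is impossible, since $P(\varphi_q)=\alpha_*>\alpha$.
Thus $P(u)=\alpha$, and consequently $u_n\to u$ in $\W$.
By \ref{F1} again, $P'(u)\ne0$, and we pick $\psi\in\W$ with $\langle P'(u),\psi\rangle=-2$.
For large $n$, the mean value theorem gives $P(u_n+\delta_n\psi)=\alpha-\delta_n+o(\delta_n)<\alpha$, and therefore
$$
b\le Q(u_n+\delta_n\psi)\le Q(u_n)+C\delta_n\le b-(n-C)\delta_n,
$$
a contradiction.

\smallskip
\emph{The case $\alpha=\lambda_1(p)$, $p>2q$.}
By density, we may take $0\le u\in C_c^\infty(\Omega)$. Put
$$
\varphi=\varphi_p,\qquad v=u/\varphi,\qquad z=\max\{v^q,1/2\},\qquad \mu=Q(u)<\beta_*.
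$$
Since \eqref{eq:gap} is homogeneous, we may multiply $u$ by a constant so that $\bar z=1$.
Then $\|u\|_q^q\le\intO z\varphi^q\,dx\le C$, and it remains to show that $\beta_*-\mu\le CH_\alpha(u)^{1/2}$.

The convexity of $s\mapsto s^{p/2}$ gives, for $\xi,\zeta\in\mathbb{R}^N$,
\begin{equation}\label{eq:convex}
|\xi|^p\ge|\zeta|^p+\frac p2|\zeta|^{p-2}(|\xi|^2-|\zeta|^2)
=|\zeta|^p+p|\zeta|^{p-2}\zeta\cdot(\xi-\zeta)+\frac p2|\zeta|^{p-2}|\xi-\zeta|^2.
\end{equation}
Take $\xi=\nabla u$ and $\zeta=v\nabla\varphi$, so that $\xi-\zeta=\varphi\nabla v$.
The first two terms on the right add up to $|\nabla\varphi|^{p-2}\nabla\varphi\cdot\nabla(v^p\varphi)$, whose integral is $\lambda_1(p)\|u\|_p^p$. Hence
$$
H_\alpha(u)\ge\frac p2\intO|\nabla\varphi|^{p-2}\varphi^2v^{p-2}|\nabla v|^2\,dx.
$$
We have $|\nabla z|^2\le Cv^{p-2}|\nabla v|^2$, because $2q-2<p-2$ and $\nabla z=0$ a.e.\ in $\{v^q\le1/2\}$.
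The Cauchy--Schwarz inequality and Lemma~\ref{lem:phi}\,\ref{phi:1} now yield
\begin{equation}\label{eq:z}
\intO\varphi|\nabla z|\,dx\le C\Big(\intO|\nabla\varphi|^{2-p}\,dx\Big)^{1/2}H_\alpha(u)^{1/2}\le CH_\alpha(u)^{1/2}.
\end{equation}
Next, with $C$ independent of $u$ and $\mu\in(0,\beta_*)$,
\begin{equation}\label{eq:pointwise}
|\nabla u|^q-\mu u^q\ge|\nabla\varphi|^q-\mu\varphi^q-C|z-1|-C\varphi|\nabla z|
\quad\text{a.e.\ in }\Omega.
\end{equation}
Indeed, where $v^q\le1/2$, we have $u\le\varphi$ and $|z-1|=1/2$.
Elsewhere $u^q=z\varphi^q$, and the convexity of $|\cdot|^q$ gives $|\nabla u|^q\ge z|\nabla\varphi|^q-|\nabla\varphi|^{q-1}\varphi|\nabla z|$.
In both cases, \eqref{eq:pointwise} follows from the boundedness of $\varphi$ and $\nabla\varphi$.
Integrating \eqref{eq:pointwise} and using Lemma~\ref{lem:phi}\,\ref{phi:2} and \eqref{eq:z}, we arrive at
$$
0=G_\mu(u)\ge(\beta_*-\mu)\|\varphi\|_q^q-CH_\alpha(u)^{1/2},
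$$
as required.
\end{proof}

\section{Crossing \texorpdfstring{$\beta_*(\alpha)$}{the threshold}. The proof of Theorem~\ref{thm:1}}\label{sec:thm1}

We minimize $\E$ over a cone and compare the minimum with the values on its boundary.
The cone is the one used in \cite{BT22}, following \cite{IS}. A comparison of this kind, on a large ball, appears in \cite{B26}.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The infimum $b=\beta_*(\alpha)$ is attained by the direct method, and it is not attained at a multiple of $\varphi_q$, since $\alpha<\alpha_*$.
Thus $b>\lambda_1(q)$, and we can fix a small $t_0>0$ with $m:=E_{\alpha,b}(t_0\varphi_q)<0$.
Let $0<\eps<b-\lambda_1(q)$, $\beta\in(b,b+\eps]$, and
$$
K=\{u\in\W:\ G_{b-\eps}(u)\le0\}.
$$
This set is sequentially weakly closed and contains $t_0\varphi_q$. By Proposition~\ref{prop:gap},
\begin{equation}\label{eq:cone}
H_\alpha(u)\ge c\,\eps^\kappa\|u\|_q^p\quad\text{for }u\in K.
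\end{equation}
The interpolation inequality $\alpha\|u\|_p^p\le\frac12\|\nabla u\|_p^p+C\|u\|_q^p$ and \eqref{eq:cone} give $\|\nabla u\|_p^p\le C(\eps)H_\alpha(u)$ on $K$.
So $\E$ is coercive on $K$, and it has there a minimizer $u\ge0$ with $\E(u)\le m<0$.

If $G_{b-\eps}(u)=0$, then $G_\beta(u)\ge-2\eps\|u\|_q^q$, and \eqref{eq:cone} implies
$$
m\ge\E(u)\ge\min_{s\ge0}\Big(\frac{c\,\eps^\kappa}{p}s^p-\frac{2\eps}{q}s^q\Big)=-C\eps^{\frac{p-\kappa q}{p-q}},
$$
where $C$ and $m$ do not depend on $\eps$ and $\beta$.
As $p>\kappa q$, this is impossible for small $\eps$.
We fix such an $\eps$ and set $\tilde\beta(\alpha)=b+\eps$.
Then $G_{b-\eps}(u)<0$, so $u$ is an interior point of $K$ and hence a local minimizer of $\E$. It is positive by \ref{F2}.
\end{proof}

\section{Auxiliary results II. Local minimizers and mountain passes}\label{sec:aux2}

In this section, $\alpha\ge0$ and $\beta>\lambda_1(q)$.
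In the first two statements, $w$ is a positive solution of $(D_{\alpha',\beta'})$, where
\begin{equation}\label{eq:order}
\alpha'\ge\alpha,\qquad\beta'\ge\beta,\qquad(\alpha',\beta')\ne(\alpha,\beta).
\end{equation}
The test function below is that of the D\'iaz--Sa\'a and generalized Picone inequalities \cite{BF,DiazSaa}.
Truncating at a supersolution and using the smallness of the exceptional set is a device known from semilinear problems, cf.\ \cite{Al}.

\begin{lemma}\label{lem:barrier}
There is $\rho>0$ such that $\E(u)\ge\E(w)$ for all $u\in\W$ with $u\ge w$ and $\|u-w\|_p<\rho$.
If $\alpha=0$, one can take $\rho=+\infty$.
\end{lemma}

\begin{proof}
By density, we may assume that $0\le u-w\in C_c^\infty(\Omega)$.
Put $t=u/w\ge1$ and test the equation for $w$ with
$$
\psi=\frac{u^q-w^q}{q\,w^{q-1}}\in C_c^1(\Omega),
\qquad
\nabla\psi=t^{q-1}\nabla u-\frac{(q-1)t^q+1}{q}\,\nabla w.
$$
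This gives $\E(u)-\E(w)=\intO(R_p+R_q+Z)\,dx$, where
\begin{align*}
R_r&=\frac{|\nabla u|^r-|\nabla w|^r}{r}-|\nabla w|^{r-2}\nabla w\cdot\nabla\psi,\qquad r=p,q,\\
Z&=\int_w^u\big(\alpha'w^{p-q}+\beta'-\alpha\tau^{p-q}-\beta\big)\tau^{q-1}\,d\tau.
\end{align*}
Since $w$ is bounded, \eqref{eq:order} allows us to fix $k>1$ with $\alpha(k^2w)^{p-q}+\beta\le\alpha'w^{p-q}+\beta'$ in $\Omega$.
Set $y=(u-kw)_+\in\W$. We claim that, with $c,C$ independent of $u$,
\begin{equation}\label{eq:three}
Z\ge-C\alpha y^p,\qquad R_q\ge0,\qquad R_p\ge c\,|\nabla y|^p\qquad\text{a.e.\ in }\Omega.
\end{equation}

Where $u\le k^2w$, we have $Z\ge0$. Elsewhere $Z\ge-\alpha u^p/p$ and $u\le\frac{k}{k-1}y$. This proves the first inequality.

The other two are clear where $\nabla w=0$.
At the remaining points, put $s=|\nabla u|/|\nabla w|$. From $\nabla u\cdot\nabla w\le s|\nabla w|^2$ we get
$$
\frac{R_r}{|\nabla w|^r}\ge\frac{s^r-1}{r}-t^{q-1}s+\frac{(q-1)t^q+1}{q}
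=\int_1^s(\tau^{r-1}-\tau^{q-1})\,d\tau+\int_s^t(t^{q-1}-\tau^{q-1})\,d\tau.
$$
Both integrals are nonnegative, whatever the order of their limits, so $R_p,R_q\ge0$.
Now let $r=p$ and $y>0$, that is, $t>k$, and put $k_0=(1+k)/2$.
For $s\ge k_0$, the first integral is positive and grows like $s^p/p$.
For $s<k_0$, the second is at least $\int_{k_0}^k(k^{q-1}-\tau^{q-1})\,d\tau>0$.
In either case, their sum is at least $c\,(s+k)^p$.
Hence $R_p\ge c\,(|\nabla u|+k|\nabla w|)^p\ge c\,|\nabla y|^p$, and \eqref{eq:three} is proved.

By \eqref{eq:three} and the H\"older and Sobolev inequalities, there is $\theta=\theta(p,N)>0$ such that
$$
\E(u)-\E(w)\ge c\,\|\nabla y\|_p^p-C\alpha\|y\|_p^p\ge\big(c-C\alpha\,|\{y>0\}|^{\theta}\big)\|\nabla y\|_p^p.
$$
Since $w>0$ in $\Omega$, the measure of $\{y>0\}=\{u-w>(k-1)w\}$ tends to zero as $\|u-w\|_p\to0$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:locmin}
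The functional $\E$ has a minimizer $u_1$ on the set $\{u\in\W:\ 0\le u\le w\}$.
It is a local minimizer of $\E$ in $\W$ and a positive solution of \eqref{eq:D}, and
$\E(u_1)\le\inf_{\W}E_{0,\beta}<0$.
\end{proposition}

\begin{proof}
The set is closed and convex, and $\E$ is coercive on it, so $u_1$ exists.
For $u\in\W$, write $\underline u=\min\{|u|,w\}$ and $\overline u=\max\{|u|,w\}$. Then
\begin{equation}\label{eq:lattice}
\E(u)=\E(\underline u)+\E(\overline u)-\E(w)
\qquad\text{and}\qquad
\|\overline u-w\|_p\le\|u-u_1\|_p.
\end{equation}
If $\|u-u_1\|_p<\rho$, Lemma~\ref{lem:barrier} gives $\E(u)\ge\E(\underline u)\ge\E(u_1)$. So $u_1$ is a local minimizer.
Applying the identity in \eqref{eq:lattice} and Lemma~\ref{lem:barrier} with $\alpha$ replaced by $0$, we get, for every $u\in\W$,
$$
E_{0,\beta}(u)\ge E_{0,\beta}(\underline u)\ge\E(\underline u)\ge\E(u_1).
$$
The left-hand side is negative for small multiples of $\varphi_q$. Thus $u_1\not\equiv0$, and $u_1>0$ by \ref{F2}.
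\end{proof}

The next lemma follows the usual pattern.
The compactness argument and the curve $\gamma$ are as in \cite{BT22}, and the idea of shrinking the curve towards the origin is taken from \cite{B26}.

\begin{lemma}\label{lem:mp}
Let $(\alpha,\beta)\ne(\lambda_1(p),\beta_*)$, and let $u_1>0$ be a local minimizer of $\E$ with $\E(u_1)<0$.
Suppose that $0\le v\in\W$ satisfies $G_\beta(v)<0$ and $\E(v)<\E(u_1)$.
Then \eqref{eq:D} has a positive solution $u_2\ne u_1$ with $\E(u_1)\le\E(u_2)<0$.
\end{lemma}

\begin{proof}
Let $\Ep(u)=\E(u)+\frac\alpha p\|u_-\|_p^p+\frac\beta q\|u_-\|_q^q$.
Then $\Ep\ge\E$, with equality on nonnegative functions, so $u_1$ is a local minimizer of $\Ep$.
Testing with $u_-$ shows that critical points of $\Ep$ are nonnegative solutions of \eqref{eq:D}.
By \ref{F2} and \ref{F4}, it suffices to check the Palais--Smale condition and to join $u_1$ to $v$ by a path on which $\Ep<0$.

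By \ref{F3}, a bounded Palais--Smale sequence $\{v_n\}$ has a convergent subsequence.
Suppose instead that $t_n=\|\nabla v_n\|_p\to+\infty$.
Then $-\Delta_p(v_n/t_n)-\alpha(v_n/t_n)_+^{p-1}\to0$ in the dual space.
By \ref{F3}, a subsequence of $v_n/t_n$ converges in $\W$ to a nonzero solution of $-\Delta_pu=\alpha u_+^{p-1}$, which is necessarily nonnegative.
By \ref{F1}, $\alpha=\lambda_1(p)$ and the limit is $\varphi_p$. Therefore
$$
0=\lim_{n\to+\infty}t_n^{-q}\big(p\Ep(v_n)-\langle\Ep'(v_n),v_n\rangle\big)=\Big(\frac pq-1\Big)G_\beta(\varphi_p),
$$
that is, $\beta=\beta_*$. This case is excluded.

Now let $\gamma(s)=((1-s)u_1^q+sv^q)^{1/q}$ for $s\in[0,1]$.
The chain rule and H\"older's inequality give $|\nabla\gamma(s)|^q\le(1-s)|\nabla u_1|^q+s|\nabla v|^q$, and $\gamma$ is continuous in $\W$ by dominated convergence.
Since $G_\beta(u_1)<0$ by \eqref{eq:nehari}, we have $G_\beta(\gamma(s))\le\max\{G_\beta(u_1),G_\beta(v)\}<0$.
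Hence, for a small $\tau\in(0,1)$,
$$
\E(\tau\gamma(s))\le C\tau^p-c\tau^q<0\quad\text{for all }s\in[0,1].
$$
Moreover, $\E(tu)=t^p\E(u)+\frac{t^q-t^p}{q}G_\beta(u)<0$ for $u\in\{u_1,v\}$ and $t\in(0,1]$.
The required path consists of the segment from $u_1$ to $\tau u_1$, the curve $\tau\gamma$, and the segment from $\tau v$ to $v$.
\end{proof}

\section{Two and three solutions. The proofs of Theorems~\ref{thm:2} and~\ref{thm:3}}\label{sec:mult}

\subsection{Proof of Theorem~\ref{thm:2}}

By the definition of $\beta_{ps}(\alpha)$, the problem $(D_{\alpha,\beta'})$ has a positive solution for some $\beta'>\beta$.
Proposition~\ref{prop:locmin} gives a positive local minimizer $u_1$ with $\E(u_1)<0$.
By the definition of $\beta_*(\alpha)$, there is $v\ge0$ with $H_\alpha(v)\le0$ and $G_\beta(v)<0$.
Then $\E(tv)\to-\infty$ as $t\to+\infty$, and Lemma~\ref{lem:mp}, applied to a large multiple of $v$, gives the second solution. \qed

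\subsection{Proof of Theorem~\ref{thm:3}}

For the single value $\beta=\beta_{ps}(\lambda_1(p))$, we need the following fact from \cite[Theorem~3.3]{BT20}.

\begin{lemma}\label{lem:end}
If $\beta=\beta_{ps}(\lambda_1(p))\in(\beta_*,+\infty)$, then $(D_{\lambda_1(p),\beta})$ has a positive solution.
\end{lemma}

By this lemma or by the definition of $\beta_{ps}$, the problem $(D_{\lambda_1(p),\beta'})$ has a positive solution $w$ for some $\beta'\ge\beta$. Let
$$
M=\inf\{E_{\lambda_1(p),\beta}(u):\ u\in\W,\ 0\le u\le w\}>-\infty.
$$
Since $H_{\lambda_1(p)}(\varphi_p)=0$ and $G_\beta(\varphi_p)<0$, we can fix $T>0$ with $E_{\lambda_1(p),\beta}(T\varphi_p)<M$.
By continuity, there is $\alpha_*(\beta)\in(0,\lambda_1(p))$ such that $\E(T\varphi_p)<M$ for all $\alpha\in(\alpha_*(\beta),\lambda_1(p))$.

For such $\alpha$, Proposition~\ref{prop:locmin} gives a positive local minimizer $u_1\le w$ with negative energy, and $\E(u_1)\ge E_{\lambda_1(p),\beta}(u_1)\ge M$.
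Lemma~\ref{lem:mp} with $v=T\varphi_p$ gives a positive solution $u_2\ne u_1$.
Finally, $\E$ is coercive because $\alpha<\lambda_1(p)$, so it has a global minimizer $u_3\ge0$. We have
$$
\E(u_3)<M\le\E(u_1)\le\E(u_2)<0.
$$
Thus $u_3$ is positive by \ref{F2} and differs from $u_1$ and $u_2$. \qed

\appendix
\section{The proofs of Lemmas~\ref{lem:phi} and~\ref{lem:end}}\label{sec:app}

We abbreviate $\varphi=\varphi_p$, $\lambda=\lambda_1(p)$, and $A=|\nabla\varphi|^{p-2}\nabla\varphi$, so that $-\operatorname{div}A=\lambda\varphi^{p-1}$.

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
\ref{phi:1}
As $\nabla\varphi\ne0$ on $\partial\Omega$, only local integrability is in question, and the classical difference quotient argument suffices.
Let $0\le\eta\in C_c^\infty(\Omega)$. For small $h>0$, let $D_h$ be the difference quotient in a coordinate direction $e_i$, and put
$\omega_h=(|\nabla\varphi|+|\nabla\varphi(\cdot+he_i)|+h)^{p-2}$.
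The elementary inequalities
$$
\big||\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta\big|\,|\xi-\zeta|\le C(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2\le C\big(|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta\big)\cdot(\xi-\zeta)
$$
give $|D_hA|^2\le C\omega_h\,D_hA\cdot\nabla D_h\varphi$.
We test $-\operatorname{div}D_hA=\lambda D_h(\varphi^{p-1})$ with $\eta^2D_h\varphi$.
Since $D_h\varphi$, $D_h(\varphi^{p-1})$, and $\omega_h$ are uniformly bounded,
$$
I_h:=\intO\eta^2\frac{|D_hA|^2}{\omega_h}\,dx\le C+C\intO\eta|D_hA|\,dx\le C+CI_h^{1/2}.
$$
So $I_h\le C$, and in particular $A\in W^{1,2}_{\rm loc}(\Omega)$.
By Fatou's lemma, $\intO\eta^2|\partial_iA|^2(|\nabla\varphi|+\delta)^{2-p}\,dx\le C$ for all $i$ and all $\delta>0$.
On the other hand, $\sum_i|\partial_iA|\ge|\operatorname{div}A|=\lambda\varphi^{p-1}\ge c$ a.e.\ on the support of $\eta$.
It remains to let $\delta\to0$.

\ref{phi:2}
By \ref{F1}, there is a smooth domain $U\Subset\Omega$ such that $|\nabla\varphi|^p-\lambda\varphi^p\ge c$ in $\Omega\setminus U$.
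Let $y=|z-z_U|$, where $z_U$ is the mean of $z$ over $U$.
Testing the equation for $\varphi$ with $\varphi y$, we get
$$
c\int_{\Omega\setminus U}y\,dx-C\int_Uy\,dx\le\intO(|\nabla\varphi|^p-\lambda\varphi^p)\,y\,dx=-\intO\varphi A\cdot\nabla y\,dx\le C\intO\varphi|\nabla z|\,dx.
$$
The Poincar\'e inequality in $U$ gives $\int_Uy\,dx\le C\intO\varphi|\nabla z|\,dx$.
Since $\|z-\bar z\|_1\le2\|y\|_1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:end}]
We use a blow-up argument, as in \cite{BT20}.
Let $\beta_*<\beta_n<\beta$ and $\beta_n\nearrow\beta$.
By the definition of $\beta_{ps}$ and Proposition~\ref{prop:locmin}, the problem $(D_{\lambda,\beta_n})$ has a positive solution $u_n$ which minimizes $E_{\lambda,\beta_n}$ on $\{0\le u\le u_n\}$ and satisfies $E_{\lambda,\beta_n}(u_n)\le\inf E_{0,\beta_1}<0$.
If $t_n=\|\nabla u_n\|_p$ is bounded along a subsequence, then by \ref{F2} a further subsequence of $\{u_n\}$ converges in $C^1(\overline\Omega)$.
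Its limit is a nonnegative solution of $(D_{\lambda,\beta})$ with negative energy, and hence a positive one.

Suppose that $t_n\to+\infty$. The functions $v_n=u_n/t_n$ solve
$$
-\Delta_pv_n-t_n^{q-p}\Delta_qv_n=\lambda v_n^{p-1}+t_n^{q-p}\beta_nv_n^{q-1},
$$
so $v_n\to\varphi$ in $C^1(\overline\Omega)$ by \ref{F2} and \ref{F1}.
Given $\theta\in(0,1)$, we then have $\theta\varphi\le v_n$ for large $n$, since $\nabla\varphi\ne0$ on $\partial\Omega$.
By \eqref{eq:nehari} and the minimality of $u_n$,
$$
\Big(\frac1q-\frac1p\Big)G_{\beta_n}(v_n)=t_n^{-q}E_{\lambda,\beta_n}(u_n)\le t_n^{-q}E_{\lambda,\beta_n}(\theta t_n\varphi)=\frac{\theta^q}{q}G_{\beta_n}(\varphi).
$$
Letting $n\to+\infty$ and then $\theta\to1$, we find $G_\beta(\varphi)\ge0$, which contradicts $\beta>\beta_*$.
\end{proof}

\end{document}
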